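\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{problem}[definition]{Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{\bf\Large The chromatic number of a union of nearly disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $1\le \ell\le k-2$, and consider $k$-uniform hypergraphs formed by $e$ cliques of size $q$, any two of which have at most $\ell$ common vertices. We prove that their largest possible chromatic number has order
$$q\left(\frac{e^{\ell/(\ell+1)}}{\log e}\right)^{1/(k-1)}$$
as soon as $e$ exceeds an explicit power of $q$. The case $\ell=1$ settles a conjecture of Mubayi and Verstraete: the conjectured exponents are correct, and a logarithmic correction is necessary.

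The main tool is a container theorem for unions of cliques whose fingerprints have optimal size, including the logarithmic factor. We also give lower bounds for fewer cliques, and construct Steiner systems with the parameters of affine $3$-space whose largest caps have the smallest possible order of magnitude.
\end{abstract}

\section{Introduction}

Let $1\le \ell<k\le q$. Take $e$ sets of size $q$, no two with more than $\ell$ common elements, and let every $k$-subset of each of them be an edge. Following Mubayi and Verstraete~\cite{MV}, we call the resulting $k$-graph an \emph{$\ell$-$(q,k)$-system}, and the $e$ sets its \emph{cliques}. Three special cases have a long history.
\begin{itemize}
\item For $q=k$ these are partial Steiner systems, whose colorings have been studied since the work of Erd\H os and Lov\'asz~\cite{EL}.
\item For $k=2$ and $e=q$ they are the graphs in the Erd\H os--Faber--Lov\'asz conjecture, proved for large $q$ in~\cite{KKKMO}.
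\item The collinear triples of a finite affine or projective space form a system with $\ell=1$ and $k=3$. Its independent sets are the \emph{caps} of the space.
\end{itemize}
The chromatic number $\chi(H)$ is the least number of independent sets covering the vertices of $H$. Throughout, $e$ is the number of cliques and logarithms are natural. Implied constants may depend on parameters described as fixed, but never on $e$ or $q$.

\begin{definition}[\cite{MV}]
Let $f_\ell(e,q,k)$ be the largest value of $\chi(H)$ over all $\ell$-$(q,k)$-systems $H$ with $e$ cliques.
\end{definition}

Kostochka, Mubayi, R\"odl and Tetali~\cite{KMRT} found the order of magnitude when $q=k$ and $\ell\le k-2$. For growing $q$, Mubayi and Verstraete~\cite{MV} proved that $f_{k-1}(e,q,k)=\Theta(e^{1/k}q)$ when $(50q)^k<e<2^q$. Their construction has bounded independence number before the cliques are padded to size $q$.

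When $\ell\le k-2$ a good construction is sparse, and it has to imitate a random hypergraph in spite of its large cliques. For $\ell=1$ and fixed $k\ge3$, the bounds obtained in~\cite{MV} are
\begin{equation}\label{eq:old}
e^{\frac1{2k-2}}\,q^{1-\frac{2}{k-1}+o(1)}\ \le\ f_1(e,q,k)\ =\ O\big(e^{\frac1{2k-2}}\,q\big).
\end{equation}
The lower bound comes from a random greedy process and needs $e>q^{2k+2}$. For triple systems the two sides differ by a factor of about $q$. The following was proposed there.

\begin{conjecture}[\cite{MV}]\label{conj}
For each $k\ge3$ there is $C$ such that $f_1(e,q,k)=\Theta(e^{1/(2k-2)}q)$ for $e>q^C$ and $q\to\infty$.
\end{conjecture}

Our main result gives the order of magnitude, for $\ell=1$ and for every other $\ell\le k-2$. Write
$$\gamma(\ell,k)=\frac{(\ell+1)(k-1)}{k-\ell-1}.$$

\begin{theorem}\label{thm:main}
Fix $1\le\ell\le k-2$ and $\varepsilon>0$, and let $\gamma=\gamma(\ell,k)$. For all $q\ge k$ and $e\ge q^{\gamma+\varepsilon}$,
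$$f_\ell(e,q,k)=\Theta\left(q\left(\frac{e^{\ell/(\ell+1)}}{\log e}\right)^{\frac1{k-1}}\right).$$
The upper bound holds for all $e\ge2$. The lower bound, divided by $\log e$, holds for all $e\ge q^\gamma$.
\end{theorem}

So Conjecture~\ref{conj} has the right exponents, and is false as stated by a factor of order $(\log e)^{1/(k-1)}$. For example,
$$f_1(e,q,3)=\Theta\big(e^{1/4}q/\sqrt{\log e}\,\big)\qquad\text{for } e\ge q^{4+\varepsilon}.$$
The threshold $\gamma(1,k)=2+2/(k-2)$ tends to $2$ as $k$ grows. There is no upper restriction on $e$, and $q=k$ recovers the order of magnitude in~\cite{KMRT}.

The logarithm is to be expected from~\cite{KMRT} and from a remark in~\cite{MV}, and the upper bound is a short deduction from a theorem of Cooper and Mubayi~\cite{CM}. The substance of Theorem~\ref{thm:main} is the lower bound. As in the case $\ell=k-1$ of~\cite{MV}, we restrict the graphs of polynomials over a finite field to a random set of points. The difficulty is now to show that no large independent set survives.

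For collinear triples in $\F_Q^2$ this question was studied by Roche-Newton and Warren~\cite{RW}. Chen, Liu, Nie and Zeng~\cite{CLNZ} answered it up to polylogarithmic factors, and their theorem can be used to obtain the case $(\ell,k)=(1,3)$ of our lower bound up to such factors; see also Nenadov~\cite{N}. The proofs in~\cite{RW,CLNZ} iterate the hypergraph container lemma of~\cite{BMS,ST}. Each application shrinks a container by a constant factor, so the iteration costs a full factor of $\log Q$. In Section~\ref{sec:containers} we prove a container theorem for arbitrary unions of cliques in which this cost is only $(\log Q)^{1/(k-1)}$.

With fewer cliques the same theorem gives the following bound.

\begin{theorem}\label{thm:few}
Fix $k\ge3$ and $\varepsilon>0$. If $q\ge k$ and $q^{1+\varepsilon}\le e\le q^{\gamma(1,k)}$, then
$$f_1(e,q,k)=\Omega\left(\frac{q\,(e/q)^{1/k}}{\log^2 q}\right).$$
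\end{theorem}

At the parameters of a plane, Theorems~\ref{thm:main} and~\ref{thm:few} place $f_1(q^2,q,3)$ between $q^{4/3-o(1)}$ and $q^{3/2}$. The lower bound noted in~\cite{MV} for these parameters has order $q$.

Finally, at the threshold $e=\Theta(q^4)$ for triple systems, the upper bound in Theorem~\ref{thm:main} is attained by a complete design. A Steiner system $S(2,q,n)$ consists of $n$ points and blocks of size $q$ that cover each pair of points exactly once. A cap is a set with no three points in a block. The affine space $AG(3,q)$ is an $S(2,q,q^3)$ and has caps of size $q^2$.

\begin{theorem}\label{thm:caps}
For every large prime power $q$ there is an $S(2,q,q^3)$ in which all caps have size $O(q\sqrt{\log q})$. Every $S(2,q,q^3)$ has a cap of size $\Omega(q\sqrt{\log q})$.
\end{theorem}

This is an analogue, with large blocks, of the theorem of Phelps and R\"odl~\cite{PR} on Steiner triple systems with small independence number.

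We do not determine $f_\ell(e,q,k)$ for $e<q^\gamma$, nor do we solve the problem in~\cite{MV} on $f_2(e,q,3)$ for $q<e<q^3$. The exponent $\gamma$ is the limit of our construction, as explained in Section~\ref{sec:lower}. Going below it leads to questions such as the following.

\begin{problem}
Are there affine planes of arbitrarily large order $q$ in which every cap has size $q^{1/2+o(1)}$?
\end{problem}

\section{Containers for unions of cliques}\label{sec:containers}

A \emph{family} $F$ on a set $V$ is a finite multiset of subsets of $V$, called \emph{blocks}. Let $d_F(U)$ be the number of blocks containing $U$, counted with multiplicity, and let $\Delta_u(F)$ be the maximum of $d_F(U)$ over all $u$-sets $U$. With $k$ understood, a set is \emph{$F$-independent} if it has fewer than $k$ points in every block.

\begin{theorem}\label{thm:containers}
Fix $k\ge3$, $K\ge1$ and $\varepsilon>0$. There is $C$ such that the following holds for all sufficiently large $Q$ and every positive integer $D$. Let $F$ be a family on $V$ in which every point lies in at least $D$ blocks. Suppose that $|V|\le Q^K$, $|F|\le KDQ$, $\Delta_k(F)\le K$ and
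$$\Delta_u(F)\le Q^{-\varepsilon}D^{\frac{k-u}{k-1}}\qquad\text{for } 2\le u\le k-1.$$
Then to each $T\subset V$ one can assign a set $E(T)\subset V$ with $|E(T)|\le CQ\log Q$, so that every $F$-independent set $I$ has a subset $T$ satisfying
$$|T|\le CQ\left(\frac{\log Q}{D}\right)^{\frac1{k-1}}\qquad\text{and}\qquad I\subset T\cup E(T).$$
\end{theorem}

We call $T$ the \emph{fingerprint} of $I$. The example to keep in mind is a plane of order $Q$, where $D$ is about $Q$.

The proof has $k-1$ rounds. After round $j$, every point still under consideration lies in many blocks that contain $j$ points of the fingerprint. Minimum degree is inherited by every subset of these points, so the work of a round never has to be repeated when the container shrinks. Within a round we query points one at a time, as in the algorithm of Kleitman and Winston~\cite{KW}. The queries are chosen using exponential weights, in the manner of the pessimistic estimators of Raghavan~\cite{R}. The next lemma describes one round.

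\begin{lemma}\label{lem:round}
Fix an integer $h\ge2$ and reals $K\ge1$ and $0<\eta\le1$. There is $K'\ge1$ with the following property. Let $Q\ge3$, let $D,D'$ be positive integers, and let $\Delta_2,\dots,\Delta_h$ be positive reals with $D'\ge\Delta_2\log Q$. Let $F$ be a family on $X$ such that
$$|X|\le Q^K,\quad |F|\le KDQ,\quad d_F(x)\ge D\ \ (x\in X),\quad \Delta_u(F)\le\Delta_u\ \ (2\le u\le h).$$
Then there is a deterministic algorithm which examines an arbitrary set $I\subset X$ only through queries ``is $y\in I$?'', and returns pairwise disjoint sets $T,E,X'\subset X$ and a family $F'$ on $X'$. The set $T$ consists of the queried points that lie in $I$, and
\begin{itemize}
\item[(a)] $I\subset T\cup E\cup X'$, $\ |T|\le K'QD'/D$ and $|E|\le K'Q\log Q$;
\item[(b)] every block of $F'$ is a subset of a block of $F$ that meets $T$;
\item[(c)] $|F'|\le K'D'Q$, and $d_{F'}(x)\ge D'$ for every $x\in X'$;
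\item[(d)] $\Delta_u(F')\le K'\delta_u$ for $2\le u\le h-1$, where $\delta_u=\Delta_{u+1}+Q^\eta(D'/D)\Delta_u$.
\end{itemize}
\end{lemma}

\begin{proof}
All arbitrary choices below are made by fixed rules. By deleting points from blocks, we may assume that every point lies in exactly $D$ blocks. Put $J=K+1$ and $a=D/(D'Q)$.

The algorithm keeps a set $Y$ of active points. Initially $Y=X$, and $T,E,X',F'$ are empty. Every active point will satisfy $d_{F'}(x)<D'$. In terms of the current family $F'$, define
$$w(x)=Q^{-d_{F'}(x)/D'},\qquad W=\sum_{x\in Y}w(x),\qquad \varphi(U)=Q^{\eta\, d_{F'}(U)/\delta_{|U|}},\qquad \Phi=1+\sum_U\varphi(U),$$
where $U$ runs over the subsets of $X$ with $2\le|U|\le h-1$. Thus $W>1/Q$ whenever $Y\ne\emptyset$. For $P\subset Y$ write $w(P)=\sum_{x\in P}w(x)$. While $Y$ is nonempty, we perform one of two steps.

\medskip\noindent
{\bf Step A.} If some $x\in Y$ has $w(x)>W/(2JQ)$, move $x$ from $Y$ to $E$.

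\medskip\noindent
{\bf Step B.} Otherwise, for each $B\in F$, greedily partition $B\cap Y$ into pieces of weight at most $2W/Q$, all but at most one of which have weight at least $W/Q$. Let $\cP$ be the family of all these pieces. Each active point is in exactly $D$ pieces. The pieces therefore have total weight $DW$, and
$$|\cP|\le|F|+DQ\le JDQ.$$
For $y\in Y$, let $\cP_y$ be the family of the $D$ sets $P\setminus\{y\}$ with $y\in P\in\cP$, and put
$$g(y)=\frac1{D'W}\sum_{x\in Y}w(x)\,d_{\cP_y}(x),\qquad b(y)=\frac{Q^\eta}{\Phi}\sum_U\varphi(U)\,\frac{d_{\cP_y}(U)}{\delta_{|U|}}.$$
We show below that some $y\in Y$ satisfies
\begin{equation}\label{eq:good}
a+b(y)\le 6J\,g(y).
\end{equation}
Query such a point $y$. If $y\notin I$, delete it from $Y$. If $y\in I$, add the members of $\cP_y$ to $F'$, move $y$ from $Y$ to $T$, and move every $x\in Y$ that now has $d_{F'}(x)\ge D'$ to $X'$.

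\medskip
To prove that $y$ exists, choose it from $Y$ with probability $w(y)/W$. By the Cauchy--Schwarz inequality, and because Step A does not apply,
$$\Ex\, g(y)=\frac1{D'W^2}\sum_{P\in\cP}\Big(w(P)^2-\sum_{x\in P}w(x)^2\Big)
\ge\frac1{D'W^2}\left(\frac{(DW)^2}{JDQ}-\frac{DW^2}{2JQ}\right)=\frac a{2J}.$$
A $u$-set $U$ lies in at most $\Delta_u$ pieces, and each piece contains $y$ with probability at most $2/Q$. So $\Ex\, d_{\cP_y}(U)\le2\Delta_u/Q$. As $\delta_u\ge Q^\eta(D'/D)\Delta_u$, this gives $\Ex\, b(y)\le2a$. Hence the expectation of $6Jg(y)-a-b(y)$ is nonnegative, and \eqref{eq:good} holds for some $y$.

Every step removes a point from $Y$, so the algorithm stops. At the end we intersect each block of $F'$ with $X'$. Property (b), the inclusion in (a) and the degree bound in (c) hold by construction.

No operation increases $W$, and initially $W\le Q^K$. Step A multiplies $W$ by at most $1-1/(2JQ)$, and is performed only when $W>1/Q$. Therefore $|E|\le1+2J^2Q\log Q$.

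Now consider a query with $y\in I$. Adding $\cP_y$ to $F'$ multiplies $w(x)$ by $\exp(-z)$, where
$$0\le z=\frac{d_{\cP_y}(x)\log Q}{D'}\le\frac{\Delta_2\log Q}{D'}\le1.$$
In this range $1/3\le\exp(-z)\le1-z/2$. So, before any points are moved, the new total weight $W^*$ satisfies
$$\frac1{3Q}<W^*\le W\Big(1-\frac{g(y)\log Q}2\Big).$$
Adding up the decreases in $\log W$, we get $\frac12\log Q\sum_{y\in T}g(y)\le\log(3Q^{K+1})\le (K+2)\log Q$, where $g(y)$ is evaluated when $y$ is queried. By \eqref{eq:good},
\begin{equation}\label{eq:total}
\sum_{y\in T}\big(a+b(y)\big)\le M:=12J(K+2).
\end{equation}
Thus $|T|\le M/a=MQD'/D$ and $|F'|=D|T|\le MD'Q$. This proves (a) and (c).

For (d), let $|U|=u$. If $y\in U$ then $d_{\cP_y}(U)=0$, and otherwise $d_{\cP_y}(U)\le d_F(U\cup\{y\})\le\Delta_{u+1}\le\delta_u$. By convexity, $Q^{\eta z}\le1+zQ^\eta$ for $0\le z\le1$. Hence adding $\cP_y$ multiplies $\Phi$ by at most $1+b(y)$. Initially $\Phi\le hQ^{Kh}$, so \eqref{eq:total} shows that $\Phi\le hQ^{Kh}\exp(M)$ throughout. Since $\varphi(U)\le\Phi$ and $\log Q\ge1$, we obtain
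$$d_{F'}(U)\le\frac{Kh+\log h+M}{\eta}\,\delta_u. \qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:containers}.}
We may assume $\varepsilon\le1$. Put
$$\eta=\frac{\varepsilon}{4k},\qquad \tau=\left(\frac{\log Q}D\right)^{\frac1{k-1}},\qquad D_j=\lceil D\tau^j\rceil\quad(0\le j\le k-2).$$
Note that $D\tau^j\ge D^{(k-1-j)/(k-1)}\ge1$. For $j\le k-3$ and large $Q$ we therefore have
\begin{equation}\label{eq:ratio}
D_{j+1}/D_j\le2\tau\le Q^\eta D^{-1/(k-1)}.
\end{equation}

Let $I\subset V$, and start with $X_0=V$, $F_0=F$ and $K_0=K$. For $0\le j\le k-2$ we construct a family $F_j$ on a set $X_j\subset V$, and a constant $K_j\ge K$ depending only on $k,K,\varepsilon$. Every point of $X_j$ will lie in at least $D_j$ blocks of $F_j$, we will have $|F_j|\le K_jD_jQ$, and
\begin{equation}\label{eq:codeg}
\Delta_u(F_j)\le K_jQ^{2j\eta-\varepsilon}D^{\frac{k-j-u}{k-1}}\quad(2\le u<k-j),\qquad\qquad \Delta_{k-j}(F_j)\le K_j.
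\end{equation}
For $j=0$ these are the hypotheses.

Suppose they hold for some $j\le k-3$. Apply Lemma~\ref{lem:round} to $F_j$ and $I\cap X_j$, with $h=k-j$, constant $K_j$, degrees $D_j$ and $D_{j+1}$, and the right sides of \eqref{eq:codeg} as the numbers $\Delta_u$. The requirement $D_{j+1}\ge\Delta_2\log Q$ holds for large $Q$, because $2j\eta\le\varepsilon/2$ and $D_{j+1}\ge D^{(k-j-2)/(k-1)}$. Call the output $T_{j+1},E_{j+1},X_{j+1},F_{j+1}$. By (d) and \eqref{eq:ratio},
$$\Delta_u(F_{j+1})\le K'\Big(\Delta_{u+1}+K_jQ^{2(j+1)\eta-\varepsilon}D^{\frac{k-j-1-u}{k-1}}\Big)\qquad(2\le u\le k-j-1).$$
For $u<k-j-1$ the first term in the bracket is at most the second. For $u=k-j-1$ both are at most $K_j$. Together with (c), this gives the required properties with $K_{j+1}=2K'K_j$.

Apply the lemma once more, to $F_{k-2}$ and $I\cap X_{k-2}$, with $h=2$, $\Delta_2=K_{k-2}$ and $D'=\lceil K_{k-2}\log Q\rceil$. Call the output $T_{k-1},E_{k-1},X_{k-1},F_{k-1}$. Since $D\tau^{k-1}=\log Q$, we have $D'/D_{k-2}\le2K_{k-2}\tau$. Let $T=\bigcup_jT_j$ and $E=\bigcup_jE_j$. By (a),
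$$|T|=O(\tau Q),\qquad |E|=O(Q\log Q),\qquad I\subset T\cup E\cup X_{k-1}.$$

The sets $T_1,\dots,T_{k-1},X_{k-1}$ are pairwise disjoint. By (c) and repeated use of (b), every point of $X_{k-1}$ lies in a block of $F$ that meets each of $T_1,\dots,T_{k-1}$. So if $I$ is $F$-independent, then $I\cap X_{k-1}=\emptyset$.

Finally, a queried point belongs to $I$ exactly when it belongs to $T$. Running all the rounds with $T$ in place of $I$ therefore produces the same set $E$. We define $E(T)$ to be the set produced by that run.\hfill$\Box$

\section{Random restrictions of polynomial curves}\label{sec:lower}

In this section we prove the lower bounds. We will pass from containers to random sets by the following standard count.

\begin{lemma}\label{lem:count}
Let $Q\ge2$, let $|V|\le Q^2$, and let $m\ge1$ and $t\ge2m$ be integers. Suppose that each $T\subset V$ is assigned a set $E(T)$ of size at most $Z$, where $Z>0$. Let $\mathcal S$ be a collection of $t$-sets, each $S\in\mathcal S$ having a subset $T$ with $|T|\le m$ and $S\subset T\cup E(T)$. If $0<p\le1$ and $\sigma:=t/(6pZ)$ satisfies $\sigma^{t/2}\ge Q^{4m}$, then $|\mathcal S|\,p^t\le2/Q^2$.
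\end{lemma}

\begin{proof}
We have $\sigma>1$. Choosing first $T$ and then $S\setminus T$ gives
$$|\mathcal S|\,p^t\le\sum_{i=0}^mQ^{2i}\left(\frac{3pZ}{t-i}\right)^{t-i}\le(m+1)Q^{2m}\sigma^{-t/2}\le(m+1)Q^{-2m}\le\frac2{Q^2}.\qedhere$$
\end{proof}

Fix $1\le\ell\le k-2$. The codegree conditions in this section and the next both come from the inequality
\begin{equation}\label{eq:exponent}
\max\{0,\ell+1-u\}\le\frac{\ell(k-u)-1}{k-1}\qquad(2\le u\le k-1).
\end{equation}
It holds because $\ell(k-u)\ge1$ and $\ell(k-u)-(k-1)(\ell+1-u)=(u-1)(k-\ell-1)\ge1$.

Let $Q$ be a large prime and $V=\F_Q^2$. A \emph{curve} is the graph of a polynomial of degree at most $\ell$ over $\F_Q$. There are $Q^{\ell+1}$ curves, and any two share at most $\ell$ points. A point lies on $Q^\ell$ curves, and a $u$-set on at most $Q^{\max\{0,\ell+1-u\}}$.

When $q$ is small, some curves will contain more than $q$ points of our random set. To deal with them we need containers for any set of half of the curves.

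\begin{lemma}\label{lem:half}
There is $C_1=C_1(k)\ge1$ such that the following holds for large $Q$, with
$$m=\Big\lceil C_1Q^{\frac{k-\ell-1}{k-1}}(\log Q)^{\frac1{k-1}}\Big\rceil.$$
If $\cL$ is a set of at least $Q^{\ell+1}/2$ curves, then there are sets $E(T)$ of size at most $C_1Q\log Q$ such that every $\cL$-independent set $I$ has a subset $T$ with $|T|\le m$ and $I\subset T\cup E(T)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of points lying on fewer than $Q^\ell/4$ curves of $\cL$. Let $B$ be uniformly random among all curves, and let $\xi=|A\cap B|$. Then $\xi$ has mean $\mu=|A|/Q$. Its variance is at most $\mu$, since two given points lie on $B$ with probability $Q^{-2}$ or $0$. On the other hand, the event $B\in\cL$ has probability at least $1/2$, and conditioned on it $\xi$ has mean at most $\mu/2$. So the variance is at least $\mu^2/8$. Hence $|A|\le8Q$.

Apply Theorem~\ref{thm:containers} to the family $\{B\setminus A:B\in\cL\}$ on $V\setminus A$, with $D=\lceil Q^\ell/4\rceil$, $K=4$ and $\varepsilon=1/k$. Its codegree conditions follow from \eqref{eq:exponent} for large $Q$. Use the fingerprint of $I\setminus A$, and add $A$ to every set $E(T)$.
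\end{proof}

\noindent{\bf Proof of the lower bounds in Theorem~\ref{thm:main}.}
Let $e\ge q^\gamma$. We may assume that $e$ is large, since otherwise both $e$ and $q$ are bounded. Choose a prime $Q$ with $\frac12e^{1/(\ell+1)}\le Q\le e^{1/(\ell+1)}$. As $\gamma>\ell+1$, we have $q\le Q$. Put
$$N=\left\lfloor\frac{(q-k+1)Q}2\right\rfloor,\qquad p=\frac qQ,\qquad\text{so that}\qquad\frac{qQ}{4k}\le N\le\frac{qQ}2\le\frac{Q^2}2.$$
Let $m$ and $C_1$ be as in Lemma~\ref{lem:half}. Then $m\ge Q^{(\ell+1)/\gamma}\ge e^{1/\gamma}/2$.

We choose $t$ so that Lemma~\ref{lem:count} applies with $Z=C_1Q\log Q$, that is, with $\sigma=t/(6C_1q\log Q)$.
\begin{itemize}
\item If $e\ge q^{\gamma+\varepsilon}$, define $\delta>0$ by $2\delta=1/\gamma-1/(\gamma+\varepsilon)$, and take $t=\lceil8/\delta\rceil m$. Here $m/q\ge e^{2\delta}/2\ge Q^{2\delta}/2$, so $\sigma\ge Q^\delta$ for large $Q$.
\item If we only know that $e\ge q^\gamma$, take $t=\lceil36C_1\log Q\rceil m$. Here $m\ge q/2$, so $\sigma\ge3$.
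\end{itemize}
In both cases $t\ge2m$ and $\sigma^{t/2}\ge Q^{4m}$. We will construct a system with chromatic number at least $N/t$. This suffices, because
$$\frac Nm=\Omega\left(q\Big(\frac{Q^\ell}{\log Q}\Big)^{\frac1{k-1}}\right)=\Omega\left(q\Big(\frac{e^{\ell/(\ell+1)}}{\log e}\Big)^{\frac1{k-1}}\right).$$
We may assume $t\le N$.

\medskip\noindent
{\bf Claim.} There is an $N$-set $W\subset V$ such that, for every $t$-set $S\subset W$, some curve contains at least $k$ points of $S$ and at most $q-k$ points of $W\setminus S$.

\medskip\noindent
{\bf Proof of Claim.} For a set $R\subset V$ of size $N-t$, let $\cL(R)$ be the set of curves containing at most $q-k$ points of $R$. On average a curve contains $|R|/Q\le(q-k+1)/2$ points of $R$, so $\cL(R)$ includes at least half of the curves. By Lemmas~\ref{lem:half} and~\ref{lem:count}, there are at most $2Q^{-2}p^{-t}$ sets of size $t$ that are $\cL(R)$-independent.

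An $N$-set for which the Claim fails has the form $R\cup S$, where $|R|=N-t$ and $S$ is an $\cL(R)$-independent $t$-set. The proportion of such $N$-sets is at most
$$\frac{\binom{Q^2}{N-t}}{\binom{Q^2}N}\cdot\frac{2}{Q^2p^t}\le\left(\frac N{Q^2-N}\right)^t\frac2{Q^2p^t}\le\frac2{Q^2}<1.$$
This proves the Claim.

\medskip
Each curve $B$ now gives one clique. If $|B\cap W|\ge q$, take any $q$ points of $B\cap W$. Otherwise take all of $B\cap W$, together with $q-|B\cap W|$ new vertices used in no other clique. These $Q^{\ell+1}\le e$ cliques pairwise share at most $\ell$ vertices. Add disjoint cliques to make their number exactly $e$, and call the system $H$.

Let $S\subset W$ have size $t$, and let $B$ be the curve given by the Claim. If $|B\cap W|<q$, its clique contains all of $B\cap S$. Otherwise its clique consists of $q$ points of $B\cap W$, at most $q-k$ of which are outside $S$. Either way the clique contains $k$ points of $S$. So every independent subset of $W$ has fewer than $t$ points, and $\chi(H)\ge N/t$.\hfill$\Box$

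\medskip\noindent
{\bf Remark.} The $Q$ sets $\{(x,x^{\ell+1}+c):x\in\F_Q\}$ partition $V$, and each meets every curve in at most $\ell+1<k$ points. So $Q$ colors suffice for any subset of $V$. Apart from the logarithm, the formula in Theorem~\ref{thm:main} exceeds $e^{1/(\ell+1)}$ precisely when $e<q^\gamma$. This is why the construction stops at $\gamma$.

Also, the bound on $|T|$ in Theorem~\ref{thm:containers} is optimal up to a constant factor. Fingerprints of smaller order would, through the proof above with $q=k$, contradict the upper bound in Theorem~\ref{thm:main}.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:few}.}
We may assume that $q$ is large. Let $r=(e/q)^{1/k}$, so that $q^{\varepsilon/k}\le r\le q^{1/(k-2)}$. Choose a prime $Q$ with $qr\le Q\le2qr$, and put $D=\lfloor r^{k-1}/2\rfloor$. Then $D\le Q\le2q^2$ and $DQ\le e$.

Let $F$ consist of the $DQ$ lines in $D$ parallel classes of $\F_Q^2$. Every point is on $D$ of these lines, and every pair on at most one. Also $D^{1/(k-1)}\ge r/2\ge Q^{\varepsilon/(3k)}$. So Theorem~\ref{thm:containers} applies, giving fingerprints of size $O(q\sqrt{\log q})$ and sets $E(T)$ of size $O(Q\log q)$. Lemma~\ref{lem:count} then applies to the $F$-independent $t$-sets, with $p=q/(2Q)$ and $t=\lceil q\log^2q\rceil$.

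Form $W$ by keeping each point independently with probability $p$. With probability $1-o(1)$, it contains no $F$-independent $t$-set. By the Chernoff bound, with probability $1-o(1)$ we also have $|W|\ge qQ/4$, and every line has at most $q$ points in $W$. Fix a set $W$ with these properties, pad the traces of the lines to size $q$, and add disjoint cliques as before. The resulting $1$-$(q,k)$-system has chromatic number at least $qQ/(4t)=\Omega(qr/\log^2q)$.\hfill$\Box$

\section{The upper bound}

We use two known results. First, the local lemma shows that a $k$-graph of maximum degree at most $\Delta\ge1$ has chromatic number $O(\Delta^{1/(k-1)})$; see~\cite{EL}. The second extends a theorem of Frieze and Mubayi~\cite{FM} on linear hypergraphs.

\begin{theorem}[Cooper and Mubayi~\cite{CM}]\label{thm:CM}
Fix $k\ge3$ and let $s\ge2$. Let $G$ be a $k$-graph of maximum degree $\Delta$ in which, for $2\le u\le k-1$, every $u$-set lies in at most $\Delta^{(k-u)/(k-1)}/s$ edges. Then $\chi(G)=O\big((\Delta/\log s)^{1/(k-1)}\big)$.
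\end{theorem}

For a nonempty $G$ it is enough that the integer $\Delta$ be an upper bound on the degrees: add a separate component of $\Delta$ edges that are disjoint apart from one common vertex. The proof below refines the splitting of vertices by degree in~\cite{MV}.

\medskip\noindent
{\bf Proof of the upper bound in Theorem~\ref{thm:main}.}
Let $H$ be an $\ell$-$(q,k)$-system with $e$ cliques. If $e$ is bounded, the local lemma gives $\chi(H)=O(q)$, so assume that $e$ is large. Put
$$r=e^{1/(\ell+1)},\qquad L=\log e,\qquad \Delta=\lceil r^\ell q^{k-1}\rceil.$$
Let $V_0$ be the set of vertices lying in at most $r^\ell/L$ cliques, $V_2$ the set of those lying in more than $r^\ell$ cliques, and $V_1$ the rest. Counting incidences gives $|V_1|\le qrL$ and $|V_2|\le qr$. We show that each part can be colored with $O((\Delta/L)^{1/(k-1)})$ colors. Using disjoint sets of colors then completes the proof.

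The hypergraph $H[V_0]$ has maximum degree at most $\Delta/L$, so the local lemma deals with it.

Let $X$ be a set of at most $\rho q$ vertices. Any $\ell+1$ vertices lie in at most one clique. Hence, for $1\le u\le k-1$, the number of edges of $H[X]$ containing a given $u$-set is at most
\begin{equation}\label{eq:upper}
\rho^{\max\{0,\ell+1-u\}}\,q^{k-u}.
\end{equation}
Indeed, if $u\le\ell+1$ we choose $\ell+1-u$ more vertices in $X$, and then the last $k-\ell-1$ vertices in the clique so determined. If $u>\ell+1$ the clique is already determined.

Taking $u=1$ and $\rho=r$ shows that $H[V_2]$ has maximum degree at most $\Delta$. The same holds for $H[V_1]$ by the definition of $V_1$. Now take $\rho=rL$. By \eqref{eq:exponent} and \eqref{eq:upper}, in both hypergraphs a $u$-set with $2\le u\le k-1$ lies in at most
$$L^\ell r^{-\frac1{k-1}}\big(r^\ell q^{k-1}\big)^{\frac{k-u}{k-1}}\le\Delta^{\frac{k-u}{k-1}}\big/r^{1/k}$$
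edges. Theorem~\ref{thm:CM} with $s=r^{1/k}$ gives the required colorings.\hfill$\Box$

\section{Steiner systems with small caps}

The construction here is the usual inflation of a design by transversal designs, with the latter shifted at random.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:caps}.}
We begin with the second statement. In any $S(2,q,q^3)$, the triples contained in blocks form a $3$-graph with degrees $\Theta(q^4)$ and codegrees $q-2$. By Theorem~\ref{thm:CM} with $s=\sqrt q$, its chromatic number is $O(q^2/\sqrt{\log q})$. The largest color class is a cap of size $\Omega(q\sqrt{\log q})$.

For the first statement, let $P$ be the point set of $AG(2,q)$. Our points are the elements of $P\times\F_q$. Each \emph{fiber} $\{x\}\times\F_q$ is a block. For each line $L$ of the plane, fix a bijection $x\mapsto a_{L,x}$ from $L$ to $\F_q$. Choose shifts $c_{L,x}\in\F_q$ uniformly and independently for all pairs $x\in L$. The remaining blocks are
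$$\{(x,\ c_{L,x}+u\,a_{L,x}+v):x\in L\}\qquad(L\text{ a line},\ u,v\in\F_q).$$
Two points in different fibers determine $L$, and then $u$ and $v$. So this is an $S(2,q,q^3)$ for every choice of the shifts.

Put $s=\lceil10\sqrt{\log q}\,\rceil$ and $t=2qs$. Fix a $t$-set $S$ with at most one point in each fiber. For each line $L$, let $s_L$ be the number of points of $S$ above $L$, and choose $\lfloor s_L/s\rfloor$ disjoint groups of $s$ of these points. Since $\sum_Ls_L=t(q+1)$ and there are $q(q+1)$ lines, the total number of groups is at least
$$t(q+1)/s-q(q+1)\ge q^2.$$

Three points in a group above $L$ lie in a block of $L$ with probability $1/q$, even after conditioning on the shifts of two of them. These events are therefore pairwise independent. With $\mu=\binom s3/q\le1$, inclusion-exclusion shows that a group has three points in a block with probability at least $\mu-\mu^2/2\ge\mu/2$. Different groups depend on disjoint sets of shifts. Hence, for large $q$,
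$$\Pr(S\text{ is a cap})\le\exp(-q^2\mu/2)\le\exp(-qs^3/14)\le\exp(-7qs\log q).$$
There are at most $q^{3t}=\exp(6qs\log q)$ choices of $S$, so for some choice of shifts none of them is a cap. A cap has at most two points in each fiber. Every cap of this system thus has fewer than $2t=O(q\sqrt{\log q})$ points.\hfill$\Box$

\medskip
This system has $e=q^4+q^3+q^2$ blocks. Its triple system has chromatic number $\Omega(q^2/\sqrt{\log q})$, which matches the upper bound in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{CLNZ} Y. Chen, X. Liu, J. Nie and J. Zeng, Random Tur\'an and counting results for general position sets over finite fields, arXiv:2309.07744.

\bibitem{CM} J. Cooper and D. Mubayi, Coloring sparse hypergraphs, \emph{SIAM J. Discrete Math.} 30 (2016), 1165--1180; arXiv:1404.2895, Theorem 5.

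\bibitem{EL} P. Erd\H os and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 609--627.

\bibitem{FM} A. Frieze and D. Mubayi, Coloring simple hypergraphs, \emph{J. Combin. Theory Ser. B} 103 (2013), 767--794.

\bibitem{KKKMO} D. Y. Kang, T. Kelly, D. K\"uhn, A. Methuku and D. Osthus, A proof of the Erd\H os--Faber--Lov\'asz conjecture, \emph{Ann. of Math.} 198 (2023), 537--618.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KMRT} A. Kostochka, D. Mubayi, V. R\"odl and P. Tetali, On the chromatic number of set systems, \emph{Random Structures Algorithms} 19 (2001), 87--98.

\bibitem{MV} D. Mubayi and J. Verstraete, Coloring hypergraphs that are the union of nearly disjoint cliques, arXiv:2304.04855. Published as: Coloring unions of nearly disjoint hypergraph cliques, \emph{Mathematika} 70 (2024). Statements are quoted from the arXiv version.

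\bibitem{N} R. Nenadov, The number of arcs in $\F_q^2$ of a given cardinality, arXiv:2410.21818.

\bibitem{PR} K. T. Phelps and V. R\"odl, Steiner triple systems with minimum independence number, \emph{Ars Combin.} 21 (1986), 167--172.

\bibitem{R} P. Raghavan, Probabilistic construction of deterministic algorithms: approximating packing integer programs, \emph{J. Comput. System Sci.} 37 (1988), 130--143.

\bibitem{RW} O. Roche-Newton and A. Warren, Arcs in $\F_q^2$, \emph{European J. Combin.} 103 (2022), 103512.

\bibitem{ST} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\end{thebibliography}
\end{document}
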